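\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\Iklt[1]{I_{\mathrm{klt}}(#1,\Phi_{\mathrm{st}})}
\newcommand\Iterm[1]{I_{\mathrm{term}}(#1)}
\newcommand\Ism[1]{I_{\mathrm{sm}}(#1)}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\pair[2]{\langle#1,#2\rangle}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Diff{Diff}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\ord{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Indices of terminal Calabi--Yau varieties]{Indices of terminal Calabi--Yau varieties arising from toric hypersurfaces}
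\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Masamura conjectured that the index of a terminal Calabi--Yau $n$-fold is always the index of a klt Calabi--Yau pair of dimension $n-1$ with standard coefficients.
We prove this for $n\ge100$ when the variety is obtained from Calabi--Yau hypersurfaces in toric varieties and abelian varieties by taking a product and a quotient by ambient automorphisms.
The reason is a gap in growth rates.
The logarithm of the index of a quotient of an $n$-dimensional toric hypersurface can have order $2^n$, but it is $O(1.9^n\log n)$ if the quotient is not uniruled.
We deduce the gap from a bound on the denominator of a zero-dimensional Fine interior.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

All varieties are defined over $\C$.

A Calabi--Yau pair is a projective pair $(X,B)$ with $K_X+B\sim_\Q0$, and its \emph{index} is the least $m\ge1$ with $m(K_X+B)\sim0$.
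In fixed dimension, the indices of klt Calabi--Yau pairs with standard coefficients are now known to be bounded, by work of OpenAI and of Hu, Liu and Shen; see \cite{OAI} and \cite[Corollary 1.5]{HLS}.
It remains to understand which integers occur.

Let $\Ism n$ and $\Iterm n$ be the sets of indices of smooth and of terminal Calabi--Yau varieties of dimension $n$.
Let $\Iklt n$ be the set of indices of $n$-dimensional klt Calabi--Yau pairs with coefficients in $\Phi_{\mathrm{st}}=\{1-1/b\mid b\in\Z_{\ge1}\}$.
Masamura \cite[Theorem 1.5]{Mas} proved that
\[
\Ism n\subseteq\Iklt{n-1}\subseteq\Iterm n,
\]
with equalities for $n\le3$, and proposed the following:

\begin{conj}[{\cite[Conjecture 1.4]{Mas}}]\label{conj}
For every $n\ge1$, one has $\Iterm n=\Iklt{n-1}$.
\end{conj}

The largest known elements of these sets are expressed through Sylvester's sequence $s_0=2$, $s_{n+1}=s_n(s_n-1)+1$.
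Esser, Totaro and Wang \cite{ETW} found the index $(s_{n-1}-1)(2s_{n-1}-3)$ in both sets and conjectured that it is maximal, and Singh \cite{Sin} showed that it lies in $\Ism n$.
These examples come from quotients of hypersurfaces in weighted projective spaces.
We test Conjecture \ref{conj} against all constructions of this kind.

\begin{defi}
Let $V$ be a projective toric variety of dimension $\ge2$.
A \emph{Calabi--Yau hypersurface} in $V$ is a prime divisor $Y\sim-K_V$ which has canonical singularities and satisfies $K_Y\sim0$.

A terminal Calabi--Yau variety is \emph{of hypersurface type} if it is birational to
\[
(Y_1\times\dotsb\times Y_r\times A)/G\qquad(r\ge0).
\]
Here the $Y_i\subset V_i$ are Calabi--Yau hypersurfaces in toric varieties, $A$ is an abelian variety of dimension $\ge0$, and $G\subseteq\Aut(\prod_iV_i)\times\Aut(A)$ is a finite group preserving $\prod_iY_i\times A$.
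\end{defi}

The $V_i$ need not be Fano or $\Q$-factorial, the $Y_i$ need not be general or quasi-smooth, and $G$ need not be abelian.
Our main result is the following:

\begin{thm}\label{main}
Let $X$ be a terminal Calabi--Yau variety of hypersurface type of dimension $n\ge100$.
Then the index of $X$ belongs to $\Iklt{n-1}$.
\end{thm}

\begin{rem}
Theorem \ref{main} falls short of the whole of Conjecture \ref{conj}.
We do not settle the range $4\le n<100$, and the proof depends on the ambient toric varieties.
\end{rem}

In the smooth case, the argument of \cite{Mas} rests on the fact that a fixed-point-free automorphism of a single Beauville--Bogomolov factor has very small index $m$, namely $\varphi(m)\le2n$.
With terminal singularities, a single hypersurface already produces doubly exponential indices.
However, these are of a lower order of growth than the indices of klt pairs:

\begin{thm}\label{gap}
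\leavevmode
\begin{enumerate}
\item Let $Y$ be an $n$-dimensional Calabi--Yau hypersurface in a toric variety, and let $H$ be a finite subgroup of the torus preserving $Y$.
If $Y/H$ is not uniruled, then its index is at most
\[
\bigl(8(n+1)(n+2)\bigr)^{1.9^{n+1}}.
\]
\item For every even $n\ge6$, there is such a non-uniruled quotient with index $3(s_{n/2-2}-1)>2^{2^{n/2-3}}$.
\end{enumerate}
\end{thm}

If uniruled quotients are allowed, the index of the pair $Y/H$ can exceed $2^{2^n}$, see \cite{ETW} or Proposition \ref{realize}.

Theorem \ref{gap}(1) comes from a statement about lattice polytopes.
By Batyrev \cite{Bat}, nondegenerate toric hypersurfaces of Kodaira dimension zero correspond to Newton polytopes whose Fine interior is a point (see Section \ref{sec fine}).
Our second main result bounds the denominator of this point:

\begin{thm}\label{fine}
Let $M$ be a lattice of rank $d\ge2$, and let $\Delta\subset M_\R$ be a lattice polytope whose Fine interior is a single point $x$.
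Then $mx\in M$ for some integer $m$ with
\[
1\le m\le\bigl(8d(d+1)\bigr)^{1.9^d}.
\]
\end{thm}

The closest earlier estimates are the volume bounds for lattice polytopes with one interior lattice point \cite{Hen,LZ,Ave}, and B.~Chen's bound \cite{Che} on multiple fibers of toric Fano fibrations, which builds on work of Birkar and Y.~Chen \cite{BC}.
Their exponents have order at least $2^d$, and examples built from Sylvester's sequence show that this is unavoidable there.
For Conjecture \ref{conj}, what matters is to get below $2^d$.
We do not claim that $1.9$ is optimal.

We outline the proof of Theorem \ref{fine}.
The point $x$ determines a character $\chi$ of the dual lattice, and the log discrepancy of a toric valuation $\nu$ is congruent to $\chi(\nu)$ modulo $\Z$.
Being at least $1$, it is therefore at least $1+\{\chi(\nu)\}$.
As in \cite{BC,Che}, we project the lattice along one vector at a time.
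In general each projection squares the resulting bound.
The extra term $\{\chi(\nu)\}$ allows us to perform one projection, of our choice, at no cost.
After that, a projection is almost free whenever the polytope is very asymmetric in its direction, and growth close to that of Sylvester's sequence forces most directions to be of this kind.
Theorem \ref{main} follows because every positive integer $m\le s_{n-1}$ lies in $\Iklt{n-1}$ (Proposition \ref{realize}).

\section{Preliminaries}

We will use the following properties of Sylvester's sequence, valid for $n\ge1$:
\begin{equation}\label{sylvester}
s_n-1=s_0\dotsm s_{n-1}\ge2^{2^{n-1}},\qquad
\sum_{i=0}^{n-1}\frac1{s_i}=1-\frac1{s_n-1}.
\end{equation}
We write $\{a\}\in[0,1)$ for the fractional part of an element $a$ of $\R$ or of $\R/\Z$.

\subsection{Indices of finite quotients}

Let $W$ be a projective variety with canonical singularities and $K_W\sim0$.
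The \emph{index} of a finite group $G\subseteq\Aut(W)$ is the order of the character by which it acts on $H^0(W,K_W)$.
The index of an automorphism of finite order is that of the group it generates.
We put $\Iklt0=\{1\}$.

\begin{prop}[{\cite[Lemma 2.2, Proposition 2.3, Lemma 2.4]{Mas}}]\label{basic}
\leavevmode
\begin{enumerate}
\item If $G$ has index $m$, then $W/G$, with the boundary given by the Hurwitz formula, is a klt Calabi--Yau pair with standard coefficients and index $m$.
\item The set $\Iklt n$ is closed under taking divisors, and is contained in $\Iklt{n+1}$.
\item If $m\in\Iklt n$ and $m'\in\Iklt{n'}$, then $\operatorname{lcm}(m,m')\in\Iklt{n+n'}$.
\end{enumerate}
\end{prop}

\begin{lem}\label{quotient}
Suppose that $G$ has index $m$ and that a resolution of $W/G$ has nonnegative Kodaira dimension.
Then $W/G$ is birational to a terminal Calabi--Yau variety, and every such variety has index $m$.
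\end{lem}

\begin{proof}
Let $(Z,B)$ be the quotient pair and let $\pi\colon U\to Z$ be a resolution, with $K_U\sim_\Q E\ge0$.
Then $\pi_*E+B\sim_\Q0$, so $B=0$ and $E$ is $\pi$-exceptional.
By the negativity lemma, $E$ is the discrepancy divisor of $\pi$.
Thus $Z$ is a canonical Calabi--Yau variety of index $m$, and it has a terminalization.
The index of a canonical Calabi--Yau variety is the least $l\ge1$ for which a resolution has nonzero $l$-th plurigenus, so it is a birational invariant.
\end{proof}

\subsection{Fine interiors}\label{sec fine}

Let $T$ be a torus of dimension $d\ge2$ with character lattice $M$, and let $N$ be the dual lattice.
For a lattice polytope $\Delta\subset M_\R$ and $\nu\in N_\R$, put $\ord_\Delta(\nu)=\min_{u\in\Delta}\pair u\nu$.
The \emph{Fine interior} of $\Delta$ is
\[
F(\Delta)=\{x\in M_\R\mid\pair x\nu\ge\ord_\Delta(\nu)+1\text{ for all }\nu\in N\setminus\{0\}\}.
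\]
It lies in the interior of $\Delta$ and contains every interior lattice point.
A nondegenerate hypersurface in $T$ whose Newton polytope $\Delta$ has $F(\Delta)\ne\emptyset$ has Kodaira dimension $\min\{d-1,\dim F(\Delta)\}$, see \cite{Bat}.

In the other direction, the method of Ishii \cite{Ish} and Batyrev \cite{Bat2} works without nondegeneracy.
We include the argument.

\begin{lem}\label{nonempty}
Let $Z\subset T$ be an irreducible hypersurface with Newton polytope $\Delta$.
If $Z$ is not uniruled, then $F(\Delta)\ne\emptyset$.
\end{lem}

\begin{proof}
We have $\dim\Delta=d$, as otherwise $Z$ is invariant under a nontrivial subtorus.
Suppose that $F(\Delta)=\emptyset$.
By compactness, the defining inequalities for finitely many primitive vectors $\nu$ have no common solution in $\Delta$.
Take a smooth projective toric variety $W$ whose fan refines the normal fan of $\Delta$ and contains the rays through these vectors.
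The closure $\bar Z\subset W$ is big, and the polytope of $K_W+\bar Z$ is empty.
Hence $K_W+\bar Z$ is not pseudo-effective.

A toric $(K_W+\bar Z)$-MMP ends with a Mori fiber space $W'\to S$, and does not change the torus.
The transform $Z'$ of $\bar Z$ is big, so it dominates $S$.
If the general fiber is $\PP^1$, then $Z'$ has degree $1$ on it, and $Z$ is birational to the toric variety $S$ of dimension $d-1\ge1$.
Otherwise, let $Z''$ be the normalization of $Z'$.
By adjunction, $-(K_{Z''}+\Diff)$ is ample over $S$, where $\Diff\ge0$.
So $K_{Z''}$ is negative on general complete intersection curves in the general fibers of $Z''\to S$, and $Z$ is uniruled by \cite{MM}.
Both cases are contradictions.
\end{proof}

\subsection{Quotients of Calabi--Yau hypersurfaces}

The \emph{denominator} of a rational point $x$ with respect to a lattice is the least $m\ge1$ such that $mx$ lies in the lattice.

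\begin{prop}\label{torus}
Let $V$ be a projective toric variety of dimension $d$ with torus $T$, and let $Y\subset V$ be a Calabi--Yau hypersurface.
Let $H\subset T$ be a finite subgroup preserving $Y$, with index $m$.
Let $\Delta'$ be a Newton polytope of the hypersurface $(Y\cap T)/H\subset T/H$.
\begin{enumerate}
\item If $Y/H$ is not uniruled, then $F(\Delta')$ is a single point, with denominator $m$.
\item In any case, $\log_2\lvert H\rvert\le d\,2^{d+4}$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a Laurent polynomial $f$ with $\operatorname{div}(f)=Y-\partial V$, where $\partial V$ is the toric boundary, and let $\Delta$ be its Newton polytope.
Since $Y$ is not uniruled, it is not a component of $\partial V$.
So $\ord_\Delta(\rho)=-1$ for each primitive ray generator $\rho$ of the fan of $V$.
As $V$ is Cohen--Macaulay, the residue of $f^{-1}\,d\log t_1\wedge\dotsb\wedge d\log t_d$ is a nonzero global section of $\omega_Y=\mathcal Ext^1(\mathcal O_Y,\omega_V)$.
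It therefore spans $H^0(Y,K_Y)$.

Let $M'\subseteq M$ be the character lattice of $T/H$, and let $u$ be a vertex of $\Delta$.
The group $H$ preserves $\operatorname{div}(f)$, so it multiplies $f$ by the character $u$.
Hence $m$ is the order of $u$ in $M/M'$, and we may take $\Delta'=\Delta-u$, a lattice polytope for $M'$.

(1) By Lemma \ref{nonempty}, the set $F(\Delta')$ is nonempty.
The vectors $\rho$ lie in the dual of $M'$, so any $x\in F(\Delta')$ satisfies $\pair{x+u}\rho\ge0$ for all $\rho$.
Since the fan is complete, $x=-u$.

(2) Applying this to the trivial group gives $F(\Delta)=\{0\}$.
Thus $\Delta$ has exactly one interior lattice point, and so $\vol(\Delta)\le14^{d2^{d+1}}$ by \cite[Theorem 1]{LZ}.
As $\Delta'$ contains a $d$-simplex with vertices in $M'$, we have $\lvert H\rvert=[M:M']\le d!\vol(\Delta)$, and the bound follows.
\end{proof}

\section{Denominators of Fine interiors}

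This section proves Theorem \ref{fine}, by way of a more general statement.

Let $N$ be a lattice of rank $d\ge2$, and let $P\subset N_\R$ be a lattice polytope containing $0$ in its interior.
Put
\[
\norm x=\min\{t\ge0\mid x\in tP\}.
\]
This function is subadditive and positively homogeneous, but usually $\norm{-x}\ne\norm x$.
For a homomorphism $\chi\colon N\to\Q/\Z$, put
\[
\tau(\nu)=1-\{\chi(\nu)\}\in(0,1].
\]
As $\tau(\nu)$ is the least positive number congruent to $-\chi(\nu)$, we have $\tau(q\nu)\le q\tau(\nu)$ for every integer $q\ge1$.

\begin{thm}\label{lattice}
Suppose that $\chi$ vanishes on the vertices of $P$, and that
\begin{equation}\label{two}
\norm\nu+\tau(\nu)\ge2\qquad\text{for all }\nu\in N\setminus\{0\}.
\end{equation}
Then the order $m$ of $\chi$ is at most $(8d(d+1))^{1.9^d}$.
\end{thm}

We keep these assumptions until the theorem is proved.
Note that \eqref{two} implies $\norm\nu\ge1$ for $\nu\in N\setminus\{0\}$.

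We use Dirichlet's theorem in the following form, which is a case of Minkowski's theorem on linear forms.
Given real numbers $\lambda_1,\dotsc,\lambda_j$ and $R_1,\dotsc,R_j\ge1$, there are integers $q,n_1,\dotsc,n_j$ with $1\le q\le R_1\dotsm R_j$ and $\lvert q\lambda_i-n_i\rvert<1/R_i$ for all $i$.

\subsection{A flag spanned by vertices}

We choose linearly independent vertices $v_1,\dotsc,v_d$ of $P$ inductively.
Write $U_j$ for the real span of $v_1,\dotsc,v_j$, and put
\[
\norm x_j=\min_{y\in U_j}\norm{x-y}.
\]
This is the function attached as above to the image $P_j$ of $P$ in $N_\R/U_j$.

Suppose that $v_1,\dotsc,v_{j-1}$ have been chosen.
By Carath\'eodory's theorem, $0$ is a convex combination of at most $d+1$ vertices of $P_{j-1}$.
One of them has weight at least $1/(d+1)$, and we let $v_j$ be a vertex of $P$ mapping to it.
Then
\begin{equation}\label{flag}
\norm{v_j}_{j-1}=1,\qquad\delta_j:=\norm{-v_j}_{j-1}\in(0,d].
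\end{equation}
For $1\le j\le d$, define
\[
a_j=1+\max\{1/\delta_j,d\},\qquad
R_j=8d(d+1)\,a_1\dotsm a_{j-1}.
\]
Finally, put $L_0=R_1=8d(d+1)$ and $L_j=L_0R_1\dotsm R_j$.

\begin{lem}\label{round}
Let $0\le j\le d$ and $x\in U_j$.
Then there are an integer $1\le q\le L_j/L_0$ and a vector $w\in\Z v_1+\dotsb+\Z v_j$ such that $\norm{qx-w}\le1/8$.
\end{lem}

\begin{proof}
We first show that $\norm{\pm v_l}\le R_l/(8d)$ for every $l$.
This is clear for $v_l$, since $\norm{v_l}=1$.
Put $\theta_i=\norm{-v_l}_i$ for $0\le i<l$.
For $1\le i<l$, write $-v_l=p+\lambda v_i$ with $\lambda\in\R$ and $\norm p_{i-1}=\theta_i$.
Then $\norm{-\lambda v_i}_{i-1}=\norm{v_l+p}_{i-1}\le1+\theta_i$.
By \eqref{flag}, changing the sign of a multiple of $v_i$ multiplies $\norm\cdot_{i-1}$ by at most $a_i-1$.
Hence
\[
1+\theta_{i-1}\le1+\theta_i+\norm{\lambda v_i}_{i-1}\le a_i(1+\theta_i).
\]
Since $\theta_{l-1}=\delta_l\le d$, we obtain $\norm{-v_l}=\theta_0\le(d+1)a_1\dotsm a_{l-1}=R_l/(8d)$.

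Now write $x=\sum_{i\le j}\lambda_iv_i$, apply Dirichlet's theorem with the numbers $R_1,\dotsc,R_j$, and put $w=\sum_in_iv_i$.
Then $\norm{qx-w}\le j/(8d)\le1/8$.
\end{proof}

The next lemma is a version of the product--sum inequalities for simplices with one interior lattice point \cite{Hen,Ave}.

\begin{lem}\label{product sum}
For $1\le j\le d$, we have $a_j\le L_{j-1}$.
\end{lem}

\begin{proof}
Write $-v_j=p+x$ with $\norm p=\delta_j$ and $x\in U_{j-1}$.
Take $q$ and $w$ for $x$ as in Lemma \ref{round}.
The lattice vector $-qv_j-w$ is nonzero, so
\[
1\le\norm{-qv_j-w}\le q\delta_j+1/8.
\]
Thus $1/\delta_j\le8q/7\le8L_{j-1}/(7L_0)$.
The claim follows since $L_{j-1}\ge L_0=8d(d+1)$.
\end{proof}

\subsection{Three estimates for a projection}

For $0\le j\le d$, put
\[
\varepsilon_j=\inf_{\nu\in N}\bigl(\norm\nu_j+\tau(\nu)\bigr).
\]
Then $1/m\le\varepsilon_j\le1$, and $\varepsilon_d=1/m$.

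\begin{lem}\label{three}
For $1\le j\le d$, the following hold:
\begin{enumerate}
\item $\varepsilon_j\ge16d/L_{j-1}$;
\item $\varepsilon_j\ge\varepsilon_{j-1}-\delta_j$;
\item $\varepsilon_j\ge\varepsilon_{j-1}^2/(4d)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $\nu\in N$ and put $e=\norm\nu_j+\tau(\nu)$.
We show that $e$ satisfies each lower bound.
Write
\[
\nu=p+x+\lambda v_j,\qquad\norm p=\norm\nu_j,\quad x\in U_{j-1},\quad\lambda\in\R.
\]
Adding an integral combination of the $v_i$ to a lattice vector does not change $\tau$.

(1) Take $q\le L_{j-1}/L_0$ and $w$ for $x$ as in Lemma \ref{round}, and put
\[
\nu'=q\nu-w-\lfloor q\lambda\rfloor v_j=qp+(qx-w)+\{q\lambda\}v_j.
\]
If $\nu'\ne0$, then \eqref{two} gives
\[
2\le\norm{\nu'}+\tau(\nu')\le qe+1/8+1.
\]
If $\nu'=0$, then $qe\ge q\tau(\nu)\ge\tau(\nu')=1$.
In both cases,
\[
e\ge\frac7{8q}\ge\frac{7d(d+1)}{L_{j-1}}\ge\frac{16d}{L_{j-1}}.
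\]

(2) The vector $\nu'=\nu-\lceil\lambda\rceil v_j$ satisfies $\norm{\nu'}_{j-1}\le\norm p+\delta_j$ and $\tau(\nu')=\tau(\nu)$.
Hence $\varepsilon_{j-1}\le e+\delta_j$.

(3) Put $R=2d/\varepsilon_{j-1}$, and choose integers $q,l$ with $1\le q\le R$ and $\lvert q\lambda-l\rvert<1/R$.
By \eqref{flag}, the vector $\nu'=q\nu-lv_j$ gives
\[
\varepsilon_{j-1}\le\norm{\nu'}_{j-1}+\tau(\nu')\le qe+d/R\le Re+\varepsilon_{j-1}/2.
\]
Hence $e\ge\varepsilon_{j-1}^2/(4d)$.
\end{proof}

\begin{rem}
Estimate (3) is the lattice counterpart of the step in relative dimension one in \cite{Che}.
The full strength of \eqref{two} enters only in (1), which involves $L_{j-1}$ instead of $L_j$ because the coefficient of $v_j$ need not be approximated.
\end{rem}

\subsection{Proofs of the upper bounds}

\begin{proof}[Proof of Theorem \ref{lattice}]
Put $b_j=\log L_j$ and $c=1.9$.
By definition, $b_1=2b_0$ and
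\[
b_{j+1}=2b_j-b_{j-1}+\log a_j\qquad(1\le j\le d-1).
\]
So Lemma \ref{product sum} gives $b_{j+1}\le2b_j$ for $0\le j\le d-1$.
Using $b_{j-1}\ge b_j/2$, we also get the implication
\begin{equation}\label{loss}
\log a_j\le0.6\,b_{j-1}\quad\Longrightarrow\quad b_{j+1}\le1.8\,b_j\qquad(1\le j\le d-1).
\end{equation}
Choose $k\in\{0,\dotsc,d-1\}$ minimizing $b_k/c^k$.
Then
\begin{equation}\label{minimum}
b_k\le c^kb_0,\qquad b_j\ge c^{j-k}b_k\quad(k\le j\le d-1).
\end{equation}

We define numbers $E_{k+1},\dotsc,E_d$, starting from $E_{k+1}=L_k$.
An index $j$ with $k+2\le j\le d$ is called \emph{slow} if $a_j\le E_{j-1}$.
Put $E_j=E_{j-1}^2$ if $j$ is slow, and $E_j=E_{j-1}$ otherwise.
Thus
\[
\log E_j=2^{p_j}b_k,
\]
where $p_j\le j-k-1$ is the number of slow indices up to $j$.

\smallskip
\emph{Step 1: we have $m\le E_d$.}
We show by induction that
\[
\varepsilon_j\ge(16d-8j)/E_j\qquad(k+1\le j\le d).
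\]
For $j=k+1$, this follows from Lemma \ref{three}(1).
If $j$ is slow, then $\varepsilon_{j-1}\ge8d/E_{j-1}$ and Lemma \ref{three}(3) give $\varepsilon_j\ge16d/E_j$.
If $j$ is not slow, then $a_j>E_j\ge L_0>d+1$.
Hence $a_j=1+1/\delta_j$, so that $\delta_j<1/(E_j-1)\le8/E_j$, and Lemma \ref{three}(2) gives the claim.
Taking $j=d$, we obtain $1/m\ge8d/E_d$.

\smallskip
\emph{Step 2: we have $p_j\le(j+1-k)/2$ for $k+1\le j\le d-2$.}
We prove this by induction on $j$, together with the assertion that $b_{i+1}\le1.8\,b_i$ for every slow $i\le j$.
Both are trivial for $j=k+1$.

Let $t=j-k\ge2$.
By the induction hypothesis, $p_{j-1}\le\min\{t-2,t/2\}$.
This implies that
\[
2^{p_{j-1}}\le0.6\,c^{t-1}.
\]
Indeed, $1\le0.6\,c$ and $2\le0.6\,c^2$ cover $t=2,3$, while $4\le0.6\,c^3$ and $\sqrt2<c$ cover $t\ge4$.
So if $j$ is slow, then \eqref{minimum} gives
\[
\log a_j\le2^{p_{j-1}}b_k\le0.6\,b_{j-1},
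\]
and $b_{j+1}\le1.8\,b_j$ by \eqref{loss}.
Therefore $p_j$ of the $t+1$ ratios $b_{i+1}/b_i$ with $k\le i\le j$ are at most $1.8$, and the others are at most $2$.
Since $j+1\le d-1$, we conclude from \eqref{minimum} that
\[
c^{t+1}\le b_{j+1}/b_k\le2^{t+1}\cdot0.9^{p_j}.
\]
As $(c/2)^2>0.9$, this forces $p_j\le(t+1)/2$.

\smallskip
\emph{Step 3.}
Let $t=d-k\ge1$.
If $t\le3$, then $2^{p_d}\le2^{t-1}\le c^t$.
If $t\ge4$, then $p_d\le p_{d-2}+2\le(t+3)/2$ by Step 2.
Since $2^{7/2}<c^4$, we again have $2^{p_d}\le c^t$.
By Step 1 and \eqref{minimum},
\[
\log m\le2^{p_d}b_k\le c^{d-k}c^kb_0=1.9^d\log\bigl(8d(d+1)\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{fine}]
Let $N$ be the dual of $M$, and put
\[
h(\nu)=\pair x\nu-\ord_\Delta(\nu)\qquad(\nu\in N_\R).
\]
This function is convex and positively homogeneous.
It is positive away from $0$, since $x$ is an interior point of $\Delta$, and $h\ge1$ on $N\setminus\{0\}$.
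So the set $S=\{\nu\in N\mid h(\nu)=1\}$ is finite, and there is $\eta>0$ with $h\ge1+\eta$ on $N\setminus(S\cup\{0\})$.

Suppose that some nonzero $y\in M_\R$ is nonnegative on $S$.
After scaling $y$, we may assume that $\lvert\pair y\nu\rvert\le\eta h(\nu)/(1+\eta)$ for all $\nu$.
Then $x+y\in F(\Delta)$, a contradiction.
Hence the convex hull $P$ of $S$ contains $0$ in its interior.
In particular $S$ spans $N_\R$, and $x$ is rational because it takes integer values on $S$.

Let $\chi(\nu)=\pair x\nu\bmod\Z$.
Its order is the denominator of $x$.
Since $\Delta$ is a lattice polytope, $h(\nu)\equiv\chi(\nu)\pmod\Z$ for $\nu\in N$.
Thus $\chi$ vanishes on $S$, and $h(\nu)\ge1+\{\chi(\nu)\}$ for $\nu\in N\setminus\{0\}$.
By convexity, $h\le1$ on $P$, so $\norm\nu\ge h(\nu)$.
This proves \eqref{two}, and Theorem \ref{lattice} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}(1)]
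Combine Propositions \ref{basic}(1) and \ref{torus}(1) with Theorem \ref{fine} for $d=n+1$.
\end{proof}

\section{Existence of Calabi--Yau pairs and varieties with large indices}

This section contains two constructions.
The first is a variation on the examples of \cite{ETW}.

\begin{prop}\label{realize}
Let $n\ge1$ and $2\le m\le s_n$.
Then there is an $n$-dimensional Calabi--Yau hypersurface in a toric variety, preserved by a torus element of finite order with index $m(s_n-1)$.
In particular,
\[
\{1,2,\dotsc,s_n\}\subseteq\Iklt n.
\]
\end{prop}

\begin{proof}
Put $\ell=s_n-1$ and
\[
f=\frac{x_0^{s_0}+\dotsb+x_{n-1}^{s_{n-1}}+t^{-1}+t^{m-1}}{x_0\dotsm x_{n-1}}.
\]
The $n+2$ exponents of $f$ are the vertices of a simplex $\Delta\subset\R^{n+1}$, so $f$ is nondegenerate.
By \eqref{sylvester}, the origin is the interior point of $\Delta$ with barycentric coordinates
\[
\frac1{s_0},\ \dotsc,\ \frac1{s_{n-1}},\ \frac{m-1}{m\ell},\ \frac1{m\ell}.
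\]
Let $e_0,\dotsc,e_{n-1}$ be the first $n$ standard basis vectors of $N=\Z^{n+1}$, and let
\[
w_\pm=(-\ell/s_0,\dotsc,-\ell/s_{n-1},\pm1).
\]
These $n+2$ primitive vectors span $N_\R$ and satisfy $w_++w_-+\sum_i(2\ell/s_i)e_i=0$.
So they generate the rays of a $\Q$-factorial projective toric variety $V$ of Picard number one.

We have $\ord_\Delta(e_i)=-1$.
The values of $w_\pm$ on the vertices of $\Delta$ are $-1$, $\ell-1\mp1$ and $\ell-1\pm(m-1)$.
Since $m\le\ell+1$, we get $\ord_\Delta(w_\pm)=-1$.
Hence the closure $Y\subset V$ of $\{f=0\}$ satisfies $K_V+Y\sim0$.

By nondegeneracy, $(V,Y)$ has a toric log resolution.
The toric divisor given by a primitive vector $\nu$ has log discrepancy $-\ord_\Delta(\nu)\ge1$, so $(V,Y)$ is plt.
Thus $Y$ is normal, it is irreducible because it is ample, and $(Y,\Diff)$ is klt.
As $K_V+Y$ is Cartier, the different has integer coefficients, and hence vanishes.
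Therefore $K_Y\sim0$ and $Y$ is canonical.

Let $\zeta$ be a primitive $m\ell$-th root of unity.
The substitution $x_i\mapsto\zeta^{-\ell/s_i}x_i$, $t\mapsto\zeta^\ell t$ multiplies the numerator of $f$ by $\zeta^{-\ell}$ and its denominator by $\zeta^{1-\ell}$.
So it multiplies the residue form by $\zeta$, and has index $m\ell$.
The last assertion follows from Proposition \ref{basic}(1) and (2).
\end{proof}

The second construction shows that Theorem \ref{gap}(1) requires a doubly exponential bound.

\begin{proof}[Proof of Theorem \ref{gap}(2)]
Write $n=2r+4$ with $r\ge1$, and put $\ell=s_r-1$.
Let $Y$ be the Fermat hypersurface
\[
\sum_{l=0}^{r-1}\bigl(x_l^{2s_l}+y_l^{2s_l}\bigr)+z_1^{6\ell}+\dotsb+z_6^{6\ell}=0
\]
in the weighted projective space where $x_l,y_l$ have weight $3\ell/s_l$ and $z_1,\dotsc,z_6$ have weight $1$.
Let $\beta\in\Q^{n+2}$ be the vector of the reciprocals of the exponents.
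Its entries sum to $1$ by \eqref{sylvester}, so the well-formed quasi-smooth hypersurface $Y$ is a Calabi--Yau hypersurface.
Let $H=\mu_{3\ell}$ act on $z_1,z_2,z_3$ with weights $1,-1,1$, and trivially on the other variables.
Then $H$ has index $3\ell$.

Let $\gamma\in\Q^{n+2}$ be the vector of the weights of $H$, divided by $3\ell$.
The cocharacter lattice of $T/H$ is the image of $\Lambda=\Z^{n+2}+\Z\beta+\Z\gamma$ in $\R^{n+2}/\R\beta$.
In the notation of the proof of Proposition \ref{torus}, we have
\[
\pair{-u}\xi-\ord_{\Delta'}(\xi)=\sum_k\xi_k-\min_k(\xi_k/\beta_k)\qquad(\xi\in\Lambda).
\]
We claim that this is at least $1$ if $\xi\notin\R\beta$.
The numbers $\xi_k/\beta_k$ are integers, so after subtracting a multiple of $\beta$ we may assume that their minimum is $0$.
Then $\xi$ is nonzero with nonnegative entries, and we must show that $\sum_k\xi_k\ge1$.

Write $\xi\equiv i\beta+j\gamma\pmod{\Z^{n+2}}$ with $0\le i<6\ell$ and $0\le j<3\ell$.
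If $j=0$, the sum is a positive integer.
If $j\ne0$ and $i\le1$, the entries at $z_1,z_2$ sum to at least
\[
\frac{i+2j}{6\ell}+\Bigl(1+\frac{i-2j}{6\ell}\Bigr)\ge1.
\]
If $i\ge2\ell$, the entries at $z_4,z_5,z_6$ sum to at least $i/(2\ell)\ge1$.
Finally, let $2\le i<2\ell$ and $i'=\lfloor i/2\rfloor\ge1$.
Then $\sum_l\lfloor i/(2s_l)\rfloor=\sum_l\lfloor i'/s_l\rfloor\le i'-1$, and so
\[
\sum_{l=0}^{r-1}\Bigl\{\frac i{2s_l}\Bigr\}\ge\frac i2\Bigl(1-\frac1\ell\Bigr)-(i'-1)\ge1-\frac i{2\ell}.
\]
Hence the entries at $x_0,\dotsc,x_{r-1},z_4,z_5,z_6$ sum to at least $1$.
This proves the claim.

Thus $-u\in F(\Delta')$.
The quotient hypersurface is nondegenerate, so its Kodaira dimension is nonnegative.
By Lemma \ref{quotient}, $Y/H$ is birational to a terminal Calabi--Yau variety of index $3\ell$, and $3\ell>2^{2^{r-1}}$ by \eqref{sylvester}.
\end{proof}

\section{Indices of terminal Calabi--Yau varieties}

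We now prove the main theorem.
Recall that an element of finite order in $\mathrm{GL}_k(\Z)$ has order at most $3^k$.
Indeed, its reduction modulo $3$ has the same order, and generates an $\mathbb F_3$-algebra of dimension at most $k$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be birational to $(Y\times A)/G$, where $Y=\prod_{i=1}^rY_i$ lies in $V=\prod_{i=1}^rV_i$.
Put $a=\dim A$, and let $m$ be the index of $X$.
By Lemma \ref{quotient}, the group $G$ has index $m$.
Choose an element $g=(g_1,g_2)\in G$ of index $m$, where $g_1\in\Aut(V)$ and $g_2\in\Aut(A)$.

First, suppose that $g_2$ has no fixed point.
Write $g_2$ as a group automorphism $\phi$ followed by a translation.
Then $\phi-1$ is not surjective, so its image $A'$ is an abelian subvariety of dimension at most $a-1$.
The automorphism $\phi$ preserves $A'$ and acts trivially on $A/A'$.
Hence $g_2$ has the same index $m_2$ as $\phi|_{A'}$, and $m_2\in\Iklt{a-1}$ by Proposition \ref{basic}.
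The index $m_1$ of $g_1|_Y$ lies in $\Iklt{n-a}$, and $m$ divides $\operatorname{lcm}(m_1,m_2)$.
By Proposition \ref{basic} again, $m\in\Iklt{n-1}$.

From now on, suppose that $g_2$ has a fixed point.
Then $\langle g_2\rangle$ acts faithfully on $H_1(A,\Z)$, so its order is at most $3^{2a}$.

Let $T_i$ be the torus of $V_i$.
Then $T=\prod_iT_i$ is a maximal torus of the linear algebraic group $\Aut^0(V)=\prod_i\Aut^0(V_i)$.
An automorphism of finite order of a connected complex linear algebraic group preserves some maximal torus \cite[Theorem 7.5]{Ste}, and all maximal tori are conjugate.
So after moving each $Y_i$ by an automorphism of $V_i$ and conjugating $G$, we may assume that $g_1$ normalizes $T$.
Some power of $g_1$, with exponent at most $3^{\dim V}$, then centralizes $T$.
This power acts on the open orbit by a translation, so it belongs to $T$.
Since $\dim V\le2(n-a)$, there is an integer $1\le e\le9^n$ such that
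\[
g^e=(h_1,\dotsc,h_r,\mathrm{id}_A),\qquad h_i\in T_i,\quad h_i(Y_i)=Y_i.
\]

We claim that
\begin{equation}\label{final}
\log_2m\le4n+n\,2^{n/2+6}+1.9^{n+1}\log_2\bigl(8(n+1)(n+2)\bigr).
\end{equation}
If $r=0$, this holds because $m\le e$.
Otherwise, we may assume that $Y_1$ has the largest dimension among the $Y_i$.
Then $\dim V_i\le n/2+1$ for $i\ge2$.
Let $e'$ be the product of the orders of $h_2,\dotsc,h_r$.
By Proposition \ref{torus}(2),
\[
\log_2e'\le\sum_{i\ge2}(\dim V_i)\,2^{n/2+5}\le n\,2^{n/2+6}.
\]
The element $g^{ee'}$ acts on $Y_1$ by $h=h_1^{e'}$, and trivially on the other factors.
So there is a dominant generically finite rational map
\[
(Y_1/\langle h\rangle)\times Y_2\times\dotsb\times Y_r\times A\dashrightarrow X.
\]
As $X$ is not uniruled, neither is $Y_1/\langle h\rangle$, and Theorem \ref{gap}(1) bounds the index of $h$.
Since $m$ is at most $ee'$ times this index, \eqref{final} follows.

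Divide the right-hand side of \eqref{final} by $2^{n-2}$.
Each of the three resulting terms is decreasing for $n\ge100$.
At $n=100$, the first two sum to less than $2^{-30}$, and the third equals
\[
8\cdot0.95^{101}\log_282416<8\cdot0.006\cdot17<0.9.
\]
Therefore $m\le2^{2^{n-2}}<s_{n-1}$ by \eqref{sylvester}, and Proposition \ref{realize} gives $m\in\Iklt{n-1}$.
\end{proof}

\end{document}
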